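\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\FL}{(-\Delta)^{\frac{\alpha}{2}}}

\begin{document}

\title[Schr\"odinger-Hartree equations with competing nonlinearities]{Classification and sharp Liouville theorems for static Schr\"odinger-Hartree and Schr\"odinger-Maxwell equations with competing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of static Schr\"odinger-Hartree and Schr\"odinger-Maxwell equations of order $\alpha\in(0,2]$ in which the coefficients $c_1$ of the nonlocal term and $c_2$ of the local term may have opposite signs. Neither boundedness nor finite energy is assumed. We extend the classification theorem of Dai and Liu to all real $c_2$, and show that it fails for a sequence $c_1\uparrow0$. For the critical Hartree equation with $c_1<0$ and $n\geq\max\{3,3\alpha\}$, we determine the exact range of coefficients for which a nontrivial solution exists. If also $n>3\alpha$, we classify all solutions at the threshold. The main ingredient is a sharp pointwise lower bound for the Hartree potential of a subsolution of the critical local equation (Theorem \ref{Thm2}).
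\end{abstract}
\maketitle
{\small {\bf Keywords:} Fractional Laplacians; Schr\"odinger-Hartree equations; Competing nonlinearities; Liouville theorems; Maximum principles.

{\bf 2020 MSC} Primary: 35R11; Secondary: 35B33, 35B53.}

\section{Introduction}

Our first object is the static Schr\"odinger-Hartree equation
\begin{equation}\label{PDEH}
\FL u=c_{1}\Big(\frac{1}{|x|^{2\alpha}}\ast u^{2}\Big)u^{p_{1}}+c_2u^{p_{2}},\qquad u\geq0\quad\text{in }\R^n,
\end{equation}
where $n\geq2$, $0<\alpha\leq2$, $n>2\alpha$, $p_1,p_2>0$, and $c_1,c_2$ are real numbers, not both zero. We call a function \emph{classical} if it lies in $C^2(\R^n)$ when $\alpha=2$, and in $C^{1,1}_{loc}\cap L^1(\R^n,(1+|y|)^{-n-\alpha}dy)$ when $\alpha<2$. In the latter case
\[
\FL u(x)=C_{\alpha,n}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}dy,
\]
normalized to have symbol $|\xi|^\alpha$. A \emph{solution} is a nonnegative classical function satisfying the equation pointwise. In particular, the convolution is finite if $c_1\neq0$. Nothing else is assumed at infinity.

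For $c_1=0<c_2$, the solutions of the critical equation were classified by Caffarelli, Gidas and Spruck \cite{CGS}, Chen, Li and Ou \cite{CLO} and Li \cite{Li}. For $c_2=0<c_1$, this is due to Liu \cite{Liu} and Dai, Fang and Qin \cite{DFQ}. Dai and Liu \cite[Theorem 1.1]{DL} treated both terms together. For $c_1,c_2\geq0$, $p_1\leq1$ and $p_2\leq\frac{n+\alpha}{n-\alpha}$, they proved that nontrivial solutions exist only in the critical case, where they are the \emph{bubbles}
\begin{equation}\label{bubble}
u(x)=\Big(\frac{2Rt}{t^2+|x-x_0|^2}\Big)^{\frac{n-\alpha}{2}},\qquad R,t>0,\quad x_0\in\R^n.
\end{equation}
Dai, Liu and Qin \cite{DLQ} later covered all orders and all Riesz kernels for a single attractive Hartree term. These works rest on moving planes or spheres, and the comparison behind these methods breaks down when $c_1<0$. For a repulsive Hartree term, Musso and Rago \cite{MR} recently constructed radial bubble towers. For \eqref{PDEH}, their result applies when $\alpha=2$, $n\geq7$ and $|c_1|$ is small.

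To state our results, we put
\[
A=\frac{\Gamma(\frac{n+\alpha}{2})}{\Gamma(\frac{n-\alpha}{2})},\qquad B_\gamma=\frac{2^\gamma\pi^{\frac n2}\Gamma(\frac\gamma2)}{\Gamma(\frac{n+\gamma}{2})},\qquad p=\frac{n+\alpha}{n-\alpha},
\]
and, for equation \eqref{PDEH}, $\beta=n-2\alpha$ and $q=1$. In the critical case $p_1=q$, $p_2=p$, the bubble \eqref{bubble} is a solution exactly when
\begin{equation}\label{radius}
AR^{-\alpha}-c_1B_\beta R^{\beta}=c_2.
\end{equation}
For $c_1<0$, this equation has a root $R>0$ if and only if
\begin{equation}\label{cstar}
c_2\geq c_*:=(\alpha+\beta)\Big(\frac A\beta\Big)^{\frac{\beta}{\alpha+\beta}}\Big(\frac{|c_1|B_\beta}{\alpha}\Big)^{\frac{\alpha}{\alpha+\beta}}.
\end{equation}

\begin{thm}\label{Thm0}
Assume $n\geq2$, $0<\alpha\leq2$ and $n>2\alpha$. The following hold for \eqref{PDEH}.

(i) Let $c_1\geq0$, $c_2\in\R$, $c_1(q-p_1)\geq0$ and $c_2(p-p_2)\geq0$. If both products vanish, the nontrivial solutions are exactly the bubbles satisfying \eqref{radius}. Otherwise $u\equiv0$ is the only solution.

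(ii) Let $c_1<0$, $p_1=q$, $p_2=p$, and suppose $n\geq\max\{3,3\alpha\}$. A nontrivial solution exists if and only if $c_2\geq c_*$. If $c_2=c_*$ and $\beta>\alpha$, every nontrivial solution is a bubble.

(iii) Let $c_2>0$, $p_1=q$ and $p_2=p$. For a sequence of negative values $c_1\to0$, there is a smooth positive solution, comparable to $(1+|x|)^{\alpha-n}$, which is not radially symmetric about any point.
\end{thm}

\begin{rem}
Part (i) contains \cite[Theorem 1.1]{DL} and removes the hypothesis $c_2\geq0$. By part (iii), the hypothesis $c_1\geq0$ cannot be removed for any $n$ and $\alpha$. Part (ii) is the main result. When $n\geq6$, parts (i) and (ii) show that, for every $\alpha\in(0,2]$ and all real $(c_1,c_2)\neq(0,0)$, the critical equation has a nontrivial solution if and only if it has a bubble solution.
\end{rem}

The same proofs apply to the family of equations
\begin{equation}\label{PDEG}
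\FL u=c_{1}\Big(\frac{1}{|x|^{n-\beta}}\ast u^{\frac{n+\beta}{n-\alpha}}\Big)u^{p_{1}}+c_2u^{p_{2}},\qquad u\geq0\quad\text{in }\R^n.
\end{equation}
It includes \eqref{PDEH} ($\beta=n-2\alpha$), the Schr\"odinger-Maxwell equation of \cite{DL} ($\beta=\alpha$), and the equation of \cite{MR} ($\alpha=2<\beta$).

\begin{thm}\label{Thm1}
Assume $n\geq2$, $0<\alpha\leq2$, $n>\alpha$ and $0<\beta<n$, and put $q=\frac{\alpha+\beta}{n-\alpha}$. Then assertions (i) and (iii) of Theorem \ref{Thm0} hold for \eqref{PDEG}. So does assertion (ii), with $n\geq\max\{3,3\alpha\}$ replaced by
\begin{equation}\label{adm}
\beta=\alpha\qquad\text{or}\qquad\beta\geq\max\{\alpha,2-\alpha\}.
\end{equation}
\end{thm}

Theorem \ref{Thm0} is a special case, since $n\geq\max\{3,3\alpha\}$ implies $n\geq2+\alpha$. For the equation of Musso and Rago, Theorem \ref{Thm1} gives the largest coupling constant that admits a positive solution, and all solutions at that value, in their whole range $2<\beta<n$.

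Part (i) is proved by the direct method of moving spheres of Chen, Li and Zhang \cite{CLZ}, as in \cite{DL}, with a maximum principle for sets of small measure in the manner of Berestycki and Nirenberg \cite{BN}. For local equations, sign-changing nonlinearities were already allowed by Li and Zhang \cite{LZ}. Part (iii) follows by bifurcation. For part (ii) we replace moving spheres by the following inequality.

\begin{thm}\label{Thm2}
Let $n,\alpha,\beta$ be as in Theorem \ref{Thm1} and assume \eqref{adm}. If $u\geq0$ is classical and $\FL u\leq Au^{p}$ in $\R^n$, then
\begin{equation}\label{key}
\int_{\R^n}\frac{u^{\frac{n+\beta}{n-\alpha}}(y)}{|x-y|^{n-\beta}}dy\geq B_\beta\,u^{\frac{n-\beta}{n-\alpha}}(x)\qquad\text{for every }x\in\R^n.
\end{equation}
Equality holds for the bubbles with $R=1$.
\end{thm}

This is a weighted volume bound under an upper bound on curvature, in the spirit of Bol's inequality (see \cite{LW}). For $\beta\leq2$, we compare the Poisson extensions of the two sides in hyperbolic space. Such extensions come from Caffarelli and Silvestre \cite{CS} and Chang and Gonz\'alez \cite{CG}, and comparison of an eigenfunction with a one-dimensional model is familiar from Kr\"oger \cite{Kr}. A second maximum principle leads from $\beta=2$ to $\beta>2$.

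\begin{rem}
We do not determine the existence threshold for \eqref{PDEH} when $2\alpha<n<3\alpha$, or when $n=2$ and $\alpha<\frac23$. In the first range, \eqref{key} is false. Indeed, let $u$ be the sum of two translates of a bubble with $R=1$. Then $u$ is a subsolution, and the limit at infinity of the quotient of the two sides of \eqref{key} tends to $2^{(\beta-\alpha)/(n-\alpha)}$ as the centers separate. For $\beta=\alpha$ and $c_2=c_*$, we classify only the solutions of finite energy (Remark \ref{remM}).
\end{rem}

Section 2 contains the proof of Theorem \ref{Thm2}, and Section 3 the proof of Theorems \ref{Thm0} and \ref{Thm1}. The letter $C$ stands for positive constants that may change from one occurrence to the next.

\section{Proof of Theorem \ref{Thm2}}

\subsection{Notation and integral representation}
From now on, we write
\[
a=\frac{n-\alpha}2,\quad s=\frac{n-\beta}2,\quad r=\frac{n-s}{a},\quad\kappa=\frac sa,\quad P=A^{-1}\FL,\quad I_\gamma f=B_\gamma^{-1}|x|^{\gamma-n}\ast f.
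\]
Thus $p=\frac{n-a}a$, $q=p-\kappa=r-1$ and $I_\alpha=P^{-1}$. Theorem \ref{Thm2} says that $Pu\leq u^p$ implies $I_\beta u^r\geq u^\kappa$.

Let $\Hy=\R^n\times(0,\infty)$ carry the hyperbolic metric, with distance $d$ and Laplacian $\Delta_\Hy$. For $z=(x,t)\in\Hy$, put
\[
\rho_z(y)=\frac{2t}{t^2+|x-y|^2},\qquad dm=\frac{dy}{|\Sn|},\qquad\lambda_j=j(n-j).
\]
We use the standard identities (see \cite{Lieb} for the first)
\begin{equation}\label{poisson}
I_\gamma\rho_z^{\frac{n+\gamma}2}=\rho_z^{\frac{n-\gamma}2}\quad(0<\gamma<n),\qquad(\Delta_\Hy+\lambda_j)\rho_z^j(y)=0.
\end{equation}
Moreover, $|\nabla_\Hy\log\rho_z(y)|=1$, and $1/\rho_z(y)$ equals its own second derivative along unit speed geodesics.

For each $\zeta\in\Hy$, the metric $\rho_\zeta^2dy^2$ identifies $\R^n\cup\{\infty\}$ with $\Sn$, and $d\xi=\rho_\zeta^ndm$ is the uniform probability measure. We call this identification the \emph{frame} $\zeta$. Integrals on $\Sn$ are taken with respect to $d\xi$. In suitable coordinates,
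\begin{equation}\label{ratio}
\rho_z/\rho_\zeta=(\cosh D-\xi_1\sinh D)^{-1},\qquad D=d(z,\zeta).
\end{equation}
In the frame $\zeta$, we represent $u$ by $w_\zeta=u/\rho_\zeta^a$ and $Pu$ by $f_\zeta=Pu/\rho_\zeta^{n-a}$. The operators $I_\alpha$ and $I_\beta$ become
\[
Gg=\rho_\zeta^{-a}I_\alpha(\rho_\zeta^{n-a}g),\qquad Kg=\rho_\zeta^{-s}I_\beta(\rho_\zeta^{n-s}g).
\]
Their kernels are multiples of $|\xi-\xi'|^{\alpha-n}$ and $|\xi-\xi'|^{\beta-n}$, and $G1=K1=1$. By the Funk-Hecke formula, they act on spherical harmonics of degree $k$ as multiplication by $1/\gamma_k$ and $b_k$, where
\begin{equation}\label{eigen}
\gamma_k=\prod_{j=0}^{k-1}\frac{j+n-a}{j+a},\qquad b_k=\prod_{j=0}^{k-1}\frac{j+s}{j+n-s},\qquad\gamma_1=p,\quad rb_1=\kappa.
\end{equation}

\begin{lem}\label{rep}
Let $\beta\geq\alpha$. Suppose $u\geq0$ is classical, $I_\beta u^r$ is finite, and $Pu\leq\Lambda u^p$ for some $\Lambda\in\R$. Then $u=I_\alpha(Pu)$. In every frame, $w_\zeta\in L^r$, $f_\zeta\in L^1$ and $w_\zeta=Gf_\zeta$.
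\end{lem}
\begin{proof}
The finiteness of $I_\beta u^r$ means that $w_\zeta\in L^r$. Since $r\geq p$, also $I_\alpha u^p$ is finite. Furthermore, the mean of $u$ over the ball of radius $L$ about a fixed point $x$ is $O(L^{-\beta/r})$.

Write the Green-Poisson formula (see \cite{Bu}) for $u(x)$ on the ball of radius $R$ about $x$, and average over $R\in(L,2L)$. The Poisson term is the spherical mean of $u$ if $\alpha=2$. If $\alpha<2$, it has kernel $CR^\alpha(|y-x|^2-R^2)^{-\alpha/2}|y-x|^{-n}$ on $|y-x|>R$. In both cases, its average is at most
\[
C\int_{\R^n}\frac{L^\alpha u(y)}{(L+|y-x|)^{n+\alpha}}dy=O(L^{-\beta/r}).
\]
The Green functions increase to the kernel of $I_\alpha$, and $I_\alpha(Pu)_+$ is finite. Monotone convergence, applied to $(Pu)_+$ and $(Pu)_-$, gives the lemma.
\end{proof}

\begin{lem}\label{rough}
Let $\beta\geq\alpha$ and $w\in L^p$. If $0\leq w\leq Gw^p$ on $\Sn$, or $0\leq w\leq I_\alpha w^p$ on $\R^n$, then $(\int w^p)^\kappa\leq C(n,\alpha,\beta)\int w^r$.
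\end{lem}
\begin{proof}
Let $M=\int w^p>0$. The weak type estimate $|\{w>T\}|\leq C(M/T)^{n/(n-\alpha)}$ yields $\int_{\{w\leq T\}}w^p\leq CM(MT)^{\alpha/(n-\alpha)}$. This is at most $M/2$ when $T$ is a small fixed multiple of $1/M$. For this $T$, we get $M/2\leq T^{p-r}\int w^r$. It remains to note that $1+p-r=\kappa$.
\end{proof}

In proving Theorem \ref{Thm2}, we may assume that $u\not\equiv0$ and that $I_\beta u^r$ is finite. Indeed, if this integral diverges at one point, it diverges everywhere. Lemma \ref{rep} gives $u\leq I_\alpha u^p$, which settles the case $\beta=\alpha$.

\subsection{The case $\alpha<\beta\leq2$}\label{sub22}
Put $\theta=(n-a)-(s+1)=\frac{\alpha+\beta}2-1$. By \eqref{adm},
\begin{equation}\label{theta}
\max\{0,\alpha-1\}\leq\theta<\alpha<2.
\end{equation}
We first construct a weight that converts the inequality $Pu\leq u^p$ into an inequality between two spherical averages.

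\begin{lem}\label{weight}
Let $\tau>1$ and $h=(\tau-\xi_1)^{-1}$. There are a constant $c\geq0$ and a function $\eta$ on $\Sn$ with $0\leq\eta\leq h^{s+1}$ such that, whenever $f\in L^1$ and $w=Gf$,
\begin{equation}\label{calib}
c\int h^{n-a}(w-1)=\frac1p\int\eta(f-1)+\int(h^{s+1}-\eta)(w-1).
\end{equation}
Moreover, $c\leq(\tau+1)^\theta$ and $\int\eta\leq C(n,\alpha,\beta)$.
\end{lem}
\begin{proof}
If $\theta=0$, take $\eta=0$ and $c=1$. Let $\theta>0$. For $t>0$, put
\[
k_j(t)=\frac{t^{j-1}}{\Gamma(j)},\qquad\mathcal V(t)=\frac{p\,\Gamma(n-a)}{\Gamma(a)}\big((\tau+t)^2-1\big)^{-\frac\alpha2}.
\]
In this proof $\ast$ is convolution on $(0,\infty)$, so that $k_i\ast k_j=k_{i+j}$. Since $\mathcal V$ is positive and bounded, the Volterra equation
\begin{equation}\label{volterra}
y=S+k_\alpha\ast(\mathcal Vy)
\end{equation}
is uniquely solved by its Neumann series for every locally integrable $S$. If $S=0$ on $(0,t_1)$ and $S>0$ (respectively $S\leq0$) on $(t_1,t_2)$, then $y$ has the same sign there.

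Let $g$ be the solution for $S=k_\theta-\ell k_\alpha$, with a parameter $\ell\in\R$, and put
\[
\tilde g=k_\theta-g=\ell k_\alpha-k_\alpha\ast(\mathcal Vg).
\]
We claim that $g,\tilde g\geq0$ on $(0,\infty)$ for some $\ell\geq0$. For $T>0$, the values of $\ell$ for which $g,\tilde g\geq0$ on $(0,T]$ form a compact subset of $[0,\infty)$, and these sets decrease with $T$. It suffices to show that each is nonempty. Choose $\ell>0$ with $g(T)=\tilde g(T)=\frac12k_\theta(T)$. Both functions are continuous on $(0,\infty)$, and $g\sim k_\theta$, $\tilde g\sim\ell k_\alpha$ as $t\to0$.

Suppose that $t_1=\inf\{t:g(t)<0\}<T$. Then $g\mathbf 1_{(t_1,\infty)}$ solves \eqref{volterra} with a source $S$ that vanishes on $(0,t_1)$ and satisfies
\[
\frac{S(t)}{k_\alpha(t)}=\frac{\Gamma(\alpha)}{\Gamma(\theta)}t^{\theta-\alpha}-\ell+\int_0^{t_1}\Big(1-\frac\sigma t\Big)^{\alpha-1}(\mathcal Vg)(\sigma)\,d\sigma,\qquad t\geq t_1.
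\]
The right side vanishes at $t_1$. It is decreasing if $\alpha\leq1$, and concave in $1/t$ if $\alpha>1$, by \eqref{theta}. So either $S\leq0$ on $(t_1,\infty)$, or $S>0$ just to the right of $t_1$. The first alternative contradicts $g(T)>0$, and the second contradicts the definition of $t_1$. Hence $g\geq0$ on $(0,T]$.

If $\alpha\geq1$, it follows that $\tilde g/k_\alpha$ is nonincreasing on $(0,T]$, and so $\tilde g>0$ there. Let $\alpha<1$, and suppose that $t_1=\inf\{t:\tilde g(t)<0\}<T$. Put $y=\tilde g\mathbf 1_{(t_1,\infty)}$. From $k_{1-\alpha}\ast\tilde g=\ell-\int_0^t\mathcal Vg$ we obtain, for $t>t_1$,
\[
k_{1-\alpha}\ast y=\int_{t_1}^t(\mathcal Vy+J),\qquad J(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^{t_1}\frac{\tilde g(\sigma)\,d\sigma}{(t-\sigma)^{1+\alpha}}-\mathcal V(t)k_\theta(t).
\]
Thus $y$ solves \eqref{volterra} with $S=k_\alpha\ast(J\mathbf 1_{(t_1,\infty)})$. The function $J/(\mathcal Vk_\theta)$ is decreasing, because
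\[
\partial_t\log\frac{(t-\sigma)^{-1-\alpha}}{\mathcal V(t)k_\theta(t)}\leq-\frac{1+\alpha}t+\frac\alpha t+\frac{1-\theta}t<0.
\]
So $S$ satisfies one of the same two alternatives, which is again impossible. The claim is proved.

Now put $h_t=(\tau+t-\xi_1)^{-1}$ and $C_\theta=\Gamma(n-a)/\Gamma(s+1)$. By \eqref{poisson} and \eqref{ratio}, we have $Gh_t^{n-a}=((\tau+t)^2-1)^{-\alpha/2}h_t^a$. Euler's beta integral then gives
\[
h^{s+1}=C_\theta\int_0^\infty k_\theta(t)h_t^{n-a}dt,\qquad pGh_t^{n-a}=\mathcal V(t)\int_t^\infty k_\alpha(\sigma-t)h_\sigma^{n-a}d\sigma.
\]
Define $\eta=C_\theta\int_0^\infty\tilde g(t)h_t^{n-a}dt$ and $c=C_\theta\ell/\mathcal V(0)$. Then $0\leq\eta\leq h^{s+1}$, and the identity $\tilde g+k_\alpha\ast(\mathcal Vg)=\ell k_\alpha$ becomes
\[
p^{-1}\eta+G(h^{s+1}-\eta)=c\,Gh^{n-a}.
\]
Integrating against $f-1$ gives \eqref{calib}.

Finally, $w=f=2$ in \eqref{calib} gives $c\int h^{n-a}\leq\int h^{s+1}$, so that $c\leq(\tau+1)^\theta$. The choice $w=2-\xi_1$, $f=2-p\xi_1$ gives
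\[
\Big(1-\frac1p\Big)\int\eta\leq\int h^{s+1}(1-\xi_1)\leq\int(1-\xi_1)^{-s}<\infty.\qedhere
\]
\end{proof}

For $w\geq0$, we have $w-1\leq\frac{w^p-1}p$ and $\mathcal B(w):=\frac{w^r-1}r-\frac{w^p-1}p\geq0$. Therefore \eqref{calib} implies, for $0\leq w=Gf\in L^r$,
\begin{equation}\label{calib2}
c\int h^{n-a}(w-1)+\int h^{s+1}\mathcal B(w)\leq\frac1r\int h^{s+1}(w^r-1)+\frac1p\int\eta(f-w^p).
\end{equation}

Next we recall the spherical functions
\[
\varphi_j(D)=\int_{\R^n}\rho_z^j\rho_\zeta^{n-j}dm=\varphi_{n-j}(D),\qquad D=d(z,\zeta).
\]
They satisfy $\varphi_j(0)=1$ and $\varphi_j''+n\coth D\,\varphi_j'+\lambda_j\varphi_j=0$. For $0<j<\frac n2$, we have $-j\varphi_j\leq\varphi_j'<0$ on $(0,\infty)$, and
\begin{equation}\label{asym}
\varphi_j(D)=C_je^{-jD}\big(1+O(e^{-\gamma D})\big)\qquad\text{for }0<\gamma<\min\{2,n-2j\}.
\end{equation}
To see \eqref{asym}, take $\zeta=(0,1)$ and $z=(0,t)$ with $t=e^{-D}$, and use $0\leq|y|^{-2j}-(t^2+|y|^2)^{-j}\leq Ct^\gamma|y|^{-2j-\gamma}$.

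The function $y_j=-\varphi_j'/(\lambda_j\varphi_j)$ vanishes at $0$ and solves $y_j'=1-n\coth D\,y_j+\lambda_jy_j^2$. Hence
\[
(y_a-y_s)'+\big(n\coth D-\lambda_a(y_a+y_s)\big)(y_a-y_s)=(\lambda_a-\lambda_s)y_s^2>0,
\]
and so $y_a>y_s$ on $(0,\infty)$. On $[D_1,\infty)$, these two equations bound first $y_s$ and then $y_a-y_s$ away from zero:
\begin{equation}\label{gap}
\inf_{D\geq D_1}(y_a-y_s)(D)>0\qquad\text{for every }D_1>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm2} for $\alpha<\beta\leq2$]
Replacing $u$ by $(1+\epsilon)u$ and letting $\epsilon\to0$ at the end, we may assume that $Pu<u^p$ wherever $u>0$. Define
\[
W(z)=\int u\rho_z^{n-a}dm=\int_{\Sn}w_z,\qquad F(z)=\int u^r\rho_z^sdm=\int_{\Sn}w_z^r.
\]
Then $(\Delta_\Hy+\lambda_a)W=(\Delta_\Hy+\lambda_s)F=0$. Put $\Theta=\varphi_s\circ\varphi_a^{-1}$ on $(0,1]$ and $\Theta=1$ on $[1,\infty)$. We will prove that
\begin{equation}\label{bulk}
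F\geq\Theta(W)\qquad\text{in }\Hy.
\end{equation}
The functions $t^{-a}W$ and $t^{-s}F$ extend continuously to $t=0$, with traces proportional to $u$ and $I_\beta u^r$. By \eqref{asym}, $F/\Theta(W)$ extends continuously with values in $(0,\infty]$, and its trace is a constant multiple of $I_\beta u^r/u^\kappa$. The example $u=\rho_\zeta^a$ shows that this constant is $1$. Thus \eqref{bulk} implies \eqref{key}.

\emph{Step 1. Penalization at infinity.} Choose a smooth $\chi\geq0$ such that $\chi(y)\to\infty$ as $|y|\to\infty$ and $I_\beta(\chi u^r)$ is finite. Put
\[
F_1(z)=t^s+\int\chi u^r\rho_z^sdm.
\]
Then $(\Delta_\Hy+\lambda_s)F_1=0$ and $|\nabla F_1|\leq sF_1$. Splitting the integral for $F$ into $|y|\leq L$ and $|y|>L$ shows that $F/F_1\to0$ as $|x|+t\to\infty$. Since $W(z)\leq\int w_z^p$, Lemma \ref{rough} gives $\Theta(W)\leq CW^\kappa\leq CF$.

Suppose that \eqref{bulk} fails, and put $\widetilde F=F+\delta F_1$ with $\delta>0$ small. Then $\widetilde F/\Theta(W)$ tends to infinity as $|x|+t\to\infty$, and it attains a minimum $S\in(0,1)$ on $\R^n\times[0,\infty)$.

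\emph{Step 2. The minimum is not on the boundary.} Suppose it is attained at $(x,0)$. Then $u(x)>0$. Choose $\zeta=(x,t_0)$ with $\rho_\zeta^a(x)=u(x)$, and let $D_0=\log(t_0/t)$ for $t<t_0$. We have
\[
W(x,t)-\varphi_a(D_0)=(2t)^{n-a}\int\frac{u(y)-\rho_\zeta^a(y)}{(t^2+|x-y|^2)^{\frac{n+\alpha}2}}dm.
\]
As $t\to0$, the integral tends to a positive multiple of $P(\rho_\zeta^a-u)(x)=u^p(x)-Pu(x)$. So there is $C_0=C_0(n,\alpha)>0$ with
\begin{equation}\label{bdry}
\frac{W(x,t)}{\varphi_a(D_0)}=1+C_0\Big(1-\frac{Pu(x)}{u^p(x)}+o(1)\Big)e^{-\alpha D_0}.
\end{equation}
Since $(\log\varphi_a)'$ is bounded, $\varphi_a^{-1}(W(x,t))\leq D_0-C^{-1}t^\alpha$ for small $t$. By \eqref{asym} with $j=s$ and $\gamma\in(\alpha,\beta)$, the function $t^{-s}\Theta(W(x,t))$ then exceeds its value at $t=0$. But $t^{-s}\widetilde F(x,t)$ is decreasing in $t$. This contradicts minimality.

\emph{Step 3. The minimum is not in the interior.} Suppose it is attained at $z\in\Hy$. By Jensen's inequality, $W(z)^r\leq F(z)<1$. So $D=\varphi_a^{-1}(W)$ is smooth and positive near $z$. For $j=a$ and $j=s$,
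\[
(\Delta_\Hy+\lambda_j)\varphi_j(D)=\varphi_j'(D)\Big(\Delta_\Hy D-n\coth D\,|\nabla D|^2-\frac{1-|\nabla D|^2}{y_j(D)}\Big).
\]
This vanishes for $j=a$. Since $\widetilde F-S\varphi_s(D)$ has a zero minimum at $z$, we obtain at that point
\[
0\geq(\Delta_\Hy+\lambda_s)\varphi_s(D)=|\varphi_s'(D)|\Big(\frac1{y_s}-\frac1{y_a}\Big)\big(1-|\nabla D|^2\big).
\]
Hence $|\nabla D(z)|\geq1$.

From here on, $D$ means $D(z)$. Let $e$ be the unit vector in the direction of $\nabla D(z)$, and let $\zeta=\exp_z(-De)$. Consider the operator $\mathcal T=\cosh D+s^{-1}\sinh D\,\partial_e$ at $z$. The identity $\rho_\zeta^{-1}=(\cosh D-\sinh D\,\partial_e)\rho_z^{-1}$ gives $\mathcal T\rho_z^s=\rho_z^{s+1}/\rho_\zeta$. Integrating against $u^r$ and against $\rho_\zeta^{n-s}$, we find
\[
\mathcal TF=\int_{\Sn}\Big(\frac{\rho_z}{\rho_\zeta}\Big)^{s+1}w_\zeta^r,\qquad\cosh D\,\varphi_s(D)+\frac{\sinh D}s\varphi_s'(D)=\varphi_{s+1}(D).
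\]
Now $\mathcal TF_1\geq0$, and $\partial_e\widetilde F=S\varphi_s'(D)|\nabla D|\leq S\varphi_s'(D)$. Consequently,
\[
\mathcal TF\leq\mathcal T\widetilde F\leq S\varphi_{s+1}(D)<\varphi_{s+1}(D).
\]
Take $\tau=\coth D$, so that $h=\sinh D\,\rho_z/\rho_\zeta$. The last inequality and the equation $W(z)=\varphi_a(D)$ read
\begin{equation}\label{touch}
\int h^{s+1}(w_\zeta^r-1)<0,\qquad\int h^{n-a}(w_\zeta-1)=0.
\end{equation}
Since $f_\zeta\leq w_\zeta^p$, this contradicts \eqref{calib2}. Hence \eqref{bulk} holds.
\end{proof}

\subsection{The case $2<\beta<n$}\label{sub23}
Put $\nu=\frac{n-2}2$, $A_2=\nu(\nu+1)$ and $\rho=u^{1/a}$. Define $\hat\rho$ by $\hat\rho^\nu=I_2\rho^{\nu+2}$. This potential is finite by H\"older's inequality on $\Sn$, and it is positive and of class $C^2$. The case $\beta=2$, already proved for all $\alpha\leq2$, gives $\rho\leq\hat\rho$.

Let $g=\hat\rho^2dx^2$ and $Q=(\rho/\hat\rho)^{\nu+2}\leq1$. Since $-\Delta\hat\rho^\nu=A_2\rho^{\nu+2}$, we have
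\begin{equation}\label{conf}
(-\Delta_g+A_2Q)\phi=-\hat\rho^{-\nu-2}\Delta(\hat\rho^\nu\phi).
\end{equation}
For $y\neq x$ and $\lambda>0$, introduce
\[
\sigma=\tfrac12\lambda\hat\rho(x)|x-y|^2,\qquad\omega=\frac{\nabla_x\log\sigma}{\hat\rho(x)}=\frac1{\hat\rho(x)}\Big(\nabla\log\hat\rho(x)+\frac{2(x-y)}{|x-y|^2}\Big).
\]
For fixed $x$, the map $y\mapsto\omega$ is a M\"obius transformation with conformal factor $\lambda/\sigma$. Therefore
\[
\lambda^{n-1}d\lambda\,dy=\sigma^{n-1}d\sigma\,d\omega=:d\pi.
\]
In the variables $(\omega,\sigma)$, the set $\{0<\lambda<\rho(y)\}$ becomes $\Omega_x=\{0<\sigma<u_x(\omega)^{1/a}\}$, where $u_x$ is the Kelvin transform of $u$ under this map. If $\rho=\rho_\zeta$, then $g$ is the round metric, $Q=1$, and for every $x$ the set $\Omega_x$ equals
\[
\Omega_*=\Big\{0<\sigma<\frac2{1+|\omega|^2}\Big\}.
\]

For $\tau\geq0$, let $k=(\tau+\sigma)^{-\nu}$, and define
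\[
E(x,\tau)=\int_{\Omega_x}k\,d\pi-\int_{\Omega_*}k\,d\pi.
\]
Integrating in $\lambda$, and fixing the constant by the case $\rho=\rho_\zeta$, we find
\begin{equation}\label{moment}
\int_{\Omega_x}\sigma^{-j}d\pi=\frac{I_{n-2j}\rho^{n-j}(x)}{\hat\rho^j(x)}\int_{\Omega_*}\sigma^{-j}d\pi\qquad\text{for }j=\nu\text{ and }j=s.
\end{equation}
In particular, $E(x,0)=0$. By Fatou's lemma, $E$ is lower semicontinuous on $\R^n\times[0,\infty)$. For $\tau>0$ we may differentiate twice under the integral in the variables $(y,\lambda)$. Indeed, locally uniformly in $(x,\tau)$, the derivatives of $k$ are bounded for bounded $y$, and are $O(\lambda^{-\nu}|y|^{2-n})$ for large $y$.

By \eqref{conf}, $\Delta_g\sigma^{-\nu}=A_2Q\sigma^{-\nu}$ for $x\neq y$. Equivalently, $\Delta_g\sigma=\frac n2\sigma(|\omega|^2-Q)$. Put $b=A_2\tau\sigma(\tau+\sigma)^{-\nu-2}$. Using $|\nabla_g\sigma|=\sigma|\omega|$ and $Q\leq1$, we get
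\begin{align*}
\Delta_gk&=-b|\omega|^2+A_2Q\sigma(\tau+\sigma)^{-\nu-1}\\
&\leq A_2k-\tau(\tau+2)\partial_\tau^2k+b\Big(\frac2\sigma-1-|\omega|^2\Big).
\end{align*}
Integrate over $\Omega_x$, and subtract the same formula for $\rho=\rho_\zeta$, where equality holds and the integral of the left side is zero. This gives
\begin{equation}\label{ell}
\Delta_gE+\tau(\tau+2)\partial_\tau^2E-A_2E\leq\Big(\int_{\Omega_x}-\int_{\Omega_*}\Big)b\Big(\frac2\sigma-1-|\omega|^2\Big)d\pi\leq0.
\end{equation}
The last inequality holds because the integrand is positive exactly on $\Omega_*$.

Choose a smooth $\chi\geq0$ that tends to infinity and keeps $I_2(\chi\rho^{\nu+2})$ finite. Put $\Phi=\hat\rho^{-\nu}(1+I_2(\chi\rho^{\nu+2}))$. Then $\Phi(x)\to\infty$ as $|x|\to\infty$, and $\Delta_g\Phi\leq A_2\Phi$ by \eqref{conf}. Also $E\geq-\int_{\Omega_*}k\,d\pi$, which is bounded and tends to $0$ as $\tau\to\infty$. Hence, for $\delta>0$, a negative infimum of $E+\delta\Phi$ would be attained at a point with $\tau>0$. This is excluded by \eqref{ell}. Letting $\delta\to0$, we obtain $E\geq0$.

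Finally, since $0<s<\nu$, the integral $\int_0^\infty\tau^{\nu-s-1}k\,d\tau$ is a positive multiple of $\sigma^{-s}$. So \eqref{moment} gives
\begin{equation}\label{mix}
\frac{I_\beta u^r(x)}{\hat\rho^s(x)}-1=C(n,\beta)\int_0^\infty\tau^{\nu-s-1}E(x,\tau)\,d\tau\geq0.
\end{equation}
As $\hat\rho^s\geq\rho^s=u^\kappa$, the proof of Theorem \ref{Thm2} is complete.\qed

\section{Proof of Theorems \ref{Thm0} and \ref{Thm1}}

It suffices to prove Theorem \ref{Thm1}.

\subsection{Classification of solutions in the case $c_1\geq0$}
Let $u\not\equiv0$ solve \eqref{PDEG} under the hypotheses of (i). Then $u>0$. For $\alpha<2$, this follows by evaluating the equation at a zero of $u$. For $\alpha=2$, it follows from the strong maximum principle, since $p_2>1$ when $c_2<0$.

Fix $x\in\R^n$, taken as the origin in the formulas, and let $\mathbb B$ be the ball of radius $\lambda$ about it. Put
\[
v(y)=u_{x,\lambda}(y)=\Big(\frac\lambda{|y|}\Big)^{n-\alpha}u\Big(\frac{\lambda^2y}{|y|^2}\Big),\qquad\omega=v-u,\qquad\Sigma_\lambda=\{y\in\mathbb B\setminus\{0\}:\omega(y)<0\}.
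\]
With $\tau_1=2a(q-p_1)$ and $\tau_2=2a(p-p_2)$, Kelvin covariance gives
\begin{equation}\label{kelvin}
\FL v=c_1B_\beta\Big(\frac\lambda{|y|}\Big)^{\tau_1}(I_\beta v^r)v^{p_1}+c_2\Big(\frac\lambda{|y|}\Big)^{\tau_2}v^{p_2}.
\end{equation}
The nonlocal terms are omitted if $c_1=0$. By hypothesis, $c_i((\lambda/|y|)^{\tau_i}-1)\geq0$ in $\mathbb B$ for $i=1,2$.

For $y,z\in\mathbb B\setminus\{0\}$, we have $d_*(y,z):=\big|\frac{|z|y}\lambda-\frac{\lambda z}{|z|}\big|>|y-z|$, and
\[
B_\beta\big(I_\beta v^r-I_\beta u^r\big)(y)=\int_{\mathbb B}\big(|y-z|^{\beta-n}-d_*(y,z)^{\beta-n}\big)(v^r-u^r)(z)\,dz.
\]
Fix $L$, let $\lambda\leq L$, and suppose $\Sigma_\lambda\neq\emptyset$. Put $M=\sup_{\Sigma_\lambda}|\omega|\leq\sup_{\mathbb B}u$. On $\Sigma_\lambda$, we have $0<u^j-v^j\leq\max\{1,j\}u^{j-1}M$ for every $j>0$. It follows that
\begin{equation}\label{lower}
\FL\omega\geq-CM\quad\text{in }\Sigma_\lambda,\qquad C=C(u,x,L).
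\end{equation}

For small $\epsilon>0$, the function $\omega_\epsilon=\omega+\epsilon((\lambda/|y|)^{n-\alpha}-1)$ also satisfies \eqref{lower}. It attains its negative minimum over $\mathbb B\setminus\{0\}$ at a point of $\Sigma_\lambda$, and this minimum tends to $-M$ as $\epsilon\to0$. Like $\omega$, it changes sign under the Kelvin transform. For $\alpha<2$, every such function $\phi$ satisfies
\begin{equation}\label{anti}
C_{\alpha,n}^{-1}\FL\phi(y)=P.V.\int_{\mathbb B}(\phi(y)-\phi(z))(J-J_*)\,dz+\phi(y)\Big(\int_{\mathbb B}J_*\,dz+\int_{\R^n\setminus\mathbb B}J\,dz\Big),
\end{equation}
where $J=|y-z|^{-n-\alpha}$ and $J_*=d_*(y,z)^{-n-\alpha}$. At the minimum point of $\omega_\epsilon$, the right side is at most
\[
\omega_\epsilon(y)\int_{\R^n\setminus\Sigma_\lambda}J\,dz\leq C^{-1}|\Sigma_\lambda|^{-\frac\alpha n}\omega_\epsilon(y).
\]
Letting $\epsilon\to0$, we get $M\leq CM|\Sigma_\lambda|^{\alpha/n}$. For $\alpha=2$, the Alexandrov-Bakelman-Pucci estimate on the negative set of $\omega_\epsilon$ in $\mathbb B$ gives $M\leq CM|\Sigma_\lambda|^{1/n}$. In both cases, there is $\delta_0=\delta_0(u,x,L)>0$ such that
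\begin{equation}\label{small}
\Sigma_\lambda=\emptyset\quad\text{or}\quad|\Sigma_\lambda|\geq\delta_0\qquad\text{for }0<\lambda\leq L.
\end{equation}

Thus $\bar\lambda(x)=\sup\{\lambda:\Sigma_{\lambda'}=\emptyset\text{ for all }\lambda'\leq\lambda\}$ is positive. Suppose it is finite, and take $\lambda=\bar\lambda(x)$. Then $\omega\geq0$ and $\FL\omega\geq c_2(v^{p_2}-u^{p_2})$ in $\mathbb B\setminus\{0\}$. By \eqref{anti}, or by the strong maximum principle if $\alpha=2$, either $\omega>0$ or $\omega\equiv0$ there. In the first case $|\Sigma_\lambda|\to0$ as $\lambda\downarrow\bar\lambda(x)$, and \eqref{small} contradicts the definition of $\bar\lambda(x)$. So $u_{x,\bar\lambda(x)}\equiv u$. Subtracting \eqref{PDEG} from \eqref{kelvin} then forces $c_1\tau_1=c_2\tau_2=0$.

The limit of $|y|^{n-\alpha}u(y)$ at infinity is finite if $\bar\lambda(x)<\infty$, and infinite if $\bar\lambda(x)=\infty$. Hence the same alternative holds for all $x$. By \cite[Lemmas 11.1 and 11.2]{LZ}, a positive $C^1$ function with $\bar\lambda\equiv\infty$ is constant, and one that is invariant under some Kelvin transform about every point has the form \eqref{bubble}. Positive constants are not solutions, and by \eqref{poisson} a bubble solves the critical equation exactly when \eqref{radius} holds. This proves (i).

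\subsection{Nonexistence of nontrivial solutions in the case $c_1<0$, $c_2<c_*$}
Let $u\not\equiv0$ be a solution under the hypotheses of (ii). Put
\[
H=\inf_{\{u>0\}}\frac{I_\beta u^r}{u^\kappa},\qquad\Lambda=\frac{c_2-|c_1|B_\beta H}A.
\]
Since $q+\kappa=p$, the equation gives $Pu\leq\Lambda u^p$ in $\R^n$. Lemma \ref{rep} shows that $\Lambda>0$. Applying Theorem \ref{Thm2} to $\Lambda^{a/\alpha}u$, we get $\Lambda^{\beta/\alpha}H\geq1$. Therefore
\begin{equation}\label{thresh}
c_2=A\Lambda+|c_1|B_\beta H\geq AH^{-\frac\alpha\beta}+|c_1|B_\beta H\geq c_*.
\end{equation}
Conversely, a bubble solution exists whenever $c_2\geq c_*$. This proves the first assertion of (ii).

\subsection{Classification of solutions in the case $c_1<0$, $c_2=c_*$}
Now equality holds throughout \eqref{thresh}. So $H=R^\beta$, where $R$ is the double root of \eqref{radius}. After replacing $u$ by $R^{-a}u$, we have $H=1$, $Pu\leq u^p$, and
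\begin{equation}\label{norm}
Pu=(1+\mu)u^p-\mu(I_\beta u^r)u^q
\end{equation}
with $\mu=\alpha/\beta$. Assume $\beta>\alpha$, so that $r>p$. We will use the remainders $\mathcal B_j(w)=w^j-1-j(w-1)$. On $[0,\infty)$, both $\mathcal B_r(w)$ and $\mathcal B(w)$ are comparable to $(w-1)^2(1+w)^{r-2}$.

\begin{lem}\label{near}
We have $\inf_{z\in\Hy}\|w_z-1\|_{L^r(\Sn)}=0$.
\end{lem}
\begin{proof}
\emph{Case (i): $\beta\leq2$.} Suppose that the infimum is $2\delta_1>0$. For small $\epsilon>0$, the function $\tilde u=(1-\epsilon^2)u$ satisfies $P\tilde u\leq(1+C\epsilon^2)\tilde u^p$, and its representatives satisfy $\|\tilde w_z-1\|_r\geq\delta_1$ for all $z$. Choose $D_1>0$ so small that the conditions $w\geq0$, $\int w\geq\varphi_a(2D_1)$ and $\int w^r\leq1$ imply $\|w-1\|_r<\delta_1$. This is possible because they give $\int\mathcal B_r(w)\leq r(1-\varphi_a(2D_1))$.

The function
\[
\tilde\varphi=\varphi_a(1-\epsilon\Psi),\qquad\Psi(D)=\int_D^\infty\frac{d\sigma}{\varphi_a^2(\sigma)\sinh^n\sigma}\sim Ce^{-\alpha D},
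\]
solves the same differential equation as $\varphi_a$. For small $\epsilon$, it is positive and decreasing on $[D_1,\infty)$, and $\tilde\varphi(D_1)\geq\varphi_a(2D_1)$. By \eqref{gap}, also $-\tilde\varphi'/(\lambda_a\tilde\varphi)=y_a+O(\epsilon)>y_s$ on this interval.

We repeat the proof of \eqref{bulk} for $\tilde u$, now with $\Theta=\varphi_s\circ\tilde\varphi^{-1}$ on $(0,\tilde\varphi(D_1)]$, extended by a constant. The boundary trace and Step 1 are unchanged. In Step 2, formula \eqref{bdry} gives
\[
W(x,t)/\tilde\varphi(D_0)\geq1+\big(C^{-1}\epsilon-C\epsilon^2+o(1)\big)e^{-\alpha D_0},
\]
which again excludes a boundary minimum.

At an interior minimum we have $F<1$, so $W<\tilde\varphi(D_1)$ by the choice of $D_1$. Step 3 applies with $D=\tilde\varphi^{-1}(W)>D_1$. It gives the first relation in \eqref{touch} for $w=\tilde w_\zeta$, while the second becomes
\[
\int h^{n-a}(w-1)=-\epsilon\,\varphi_a(D)\Psi(D)\sinh^{n-a}D\geq-C\epsilon.
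\]
Here $\tau\leq\coth D_1$, so $c$, $\int\eta$ and $1/h$ are bounded independently of $\epsilon$. Since $w^p\leq C(1+\mathcal B(w))$ and $\eta\leq h^{s+1}$, inequality \eqref{calib2} yields
\[
\int h^{s+1}\mathcal B(w)\leq C\epsilon+C\epsilon^2\Big(1+\int h^{s+1}\mathcal B(w)\Big).
\]
Hence $\int\mathcal B(w)\leq C\epsilon$, which contradicts $\|w-1\|_r\geq\delta_1$ for small $\epsilon$. So there is no minimum below $1$, and $I_\beta\tilde u^r\geq\tilde u^\kappa$. This means $H\geq(1-\epsilon^2)^{\kappa-r}>1$, a contradiction.

\emph{Case (ii): $\beta>2$.} Choose $x_j$ with $(I_\beta u^r/u^\kappa)(x_j)\to1$. Let $u_j=u_{x_j}$ be the Kelvin transforms from Subsection \ref{sub23}, and put $U=\rho_{(0,1)}^a$. Both sides of \eqref{mix} tend to zero at $x_j$. By \eqref{moment}, $\int u_j^r\to\int U^r$.

Let $N_j(\sigma)=|\{u_j>\sigma^a\}|$ and $N_*(\sigma)=|\{U>\sigma^a\}|$. By Helly's theorem, we may assume that $N_j\to N$ pointwise. The measures $\sigma^{n-s-1}N_j\,d\sigma$ have bounded mass, and $\sigma^s(\tau+\sigma)^{-\nu}$ vanishes at $0$ and at $\infty$ for $\tau>0$. Hence
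\[
0\leq E(x_j,\tau)\to\int_0^\infty(\tau+\sigma)^{-\nu}(N-N_*)(\sigma)\,\sigma^{n-1}d\sigma.
\]
By \eqref{mix} and Fatou's lemma, the limit vanishes for all $\tau>0$. It is an iterated Laplace transform, so $N=N_*$.

By Kelvin covariance, $u_j=I_\alpha f_j$ with $f_j\leq u_j^p$. Here $f_j$ and $u_j^p$ are integrable, and $\int f_j$ is a positive multiple of $u(x_j)$. Lemma \ref{rough} bounds $\int u_j^p$, and therefore also $\|f_j\|_1$. Thus any sequence of translates of the $u_j$ is precompact in $L^1_{loc}$. As $r>p$, it is precompact in $L^p_{loc}$.

In the inequality $u_j\leq I_\alpha u_j^p$, the part of the kernel in $|y|<1/L$ contributes $O(L^{-\alpha})$ in $L^1$, and the part in $|y|>L$ contributes $O(L^{\alpha-n})$ in $L^\infty$. Since $N_j(1)\to N_*(1)>0$, it follows for a large $L$ that $u_j^p$ has mass bounded below on some ball of radius $L$. After translations and along a subsequence, $u_j\to u_\infty\not\equiv0$ almost everywhere and in $L^p_{loc}$. The limit satisfies $u_\infty\leq I_\alpha u_\infty^p$, and its distribution function is at most that of $U$. In particular, $M:=\int u_\infty^{p+1}dm\leq1$.

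Lieb's sharp inequality \cite{Lieb} states that $\int gI_\alpha g\,dm\leq\|g\|^2_{L^{(p+1)/p}(dm)}$, with equality only for multiples of the functions $\rho_\zeta^{n-a}$. For $g=u_\infty^p$, it gives $M\leq M^{2p/(p+1)}$. Hence $M=1$, $u_\infty=\rho_\zeta^a$ for some $\zeta$, and $u_\infty$ is equimeasurable with $U$. Now $\|u_j\|_r\to\|u_\infty\|_r$, so $u_j\to\rho_\zeta^a$ in $L^r(\R^n)$. Therefore $u_j/\rho_\zeta^a\to1$ in $L^r(\Sn)$. M\"obius transformations permute the frames, and the lemma follows.
\end{proof}

On the sphere, the linearization of \eqref{norm} at $w=1$ is
\[
\mathcal L_\mu\phi=\phi-G\big[(p+\mu\kappa)\phi-\mu rK\phi\big].
\]
By \eqref{eigen}, it acts in degree $k$ as multiplication by $\gamma_k^{-1}(\gamma_k-\gamma_1-\mu r(b_1-b_k))$. This number vanishes exactly when $k=1$ or
\[
\mu=\mu_k:=\frac{\gamma_k-\gamma_1}{r(b_1-b_k)}\qquad(k\neq1).
\]
Consecutive terms of the positive sequence $(b_k-b_{k+1})/(\gamma_{k+1}-\gamma_k)$ have ratio
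\[
\frac{(k+s)(k+1+a)}{(k+n-a)(k+1+n-s)}<1.
\]
So the points $(\gamma_k,b_k)$ are the vertices of a decreasing, strictly convex polygon. Consequently, for every $\beta\in(0,n)$,
\begin{equation}\label{order}
\alpha/\beta=\mu_0<\mu_2<\mu_3<\cdots,\qquad\mu_k\to\infty.
\end{equation}

\begin{lem}\label{rigid}
There is $z\in\Hy$ with $w_z\equiv1$.
\end{lem}
\begin{proof}
Take $z_j$ with $w_{z_j}\to1$ in $L^r$. The function $W(z)=\int w_z$ differs from $\varphi_a(d(z,z_j))$ by $o(1)$, uniformly for $d(z,z_j)\leq1$. So it has a local maximum at distance $o(1)$ from $z_j$. Replacing $z_j$ by that point preserves the convergence, and $\nabla W(z_j)=0$ says that $\int\xi\,w_{z_j}=0$. We drop the index and write
\[
w=w_{z_j},\quad\phi=w-1,\quad\bar\phi=\int\phi,\quad V=Kw^r,\quad\epsilon=\int\mathcal B_r(w)\to0.
\]
Suppose that $\epsilon>0$ along the sequence. With $\phi_0=\min\{|\phi|,1\}$, we have $\phi_0^2+|\mathcal B_p|+|\mathcal B_q|\leq C\mathcal B_r$ and $|\phi|\leq\phi_0+C\mathcal B_r$. In particular, $\bar\phi^2\leq C\epsilon$.

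Since $V-1=rK\phi+K\mathcal B_r$, equation \eqref{norm} and Lemma \ref{rep} give $\mathcal L_\mu\phi=G\mathcal N$, where
\[
\mathcal N=(1+\mu)\mathcal B_p-\mu\mathcal B_q-\mu K\mathcal B_r-\mu T\in L^1,\qquad T=(V-1)(w^q-1).
\]
As $\mu=\mu_0$, we have $\mathcal L_\mu1=0$, and so $\int\mathcal N=0$.

The bound $V\geq w^\kappa$ shows that $T\geq0$ where $w\geq1$. Where $w<1$, we have $|T|\leq C\phi_0K(\phi_0+\mathcal B_r)$. Thus $\int T_-\leq C\epsilon$. Together with $\int\mathcal N=0$, this gives $\|\mathcal N\|_1\leq C\epsilon$.

Fix $1<\ell<\min\{2,\frac n{n-\alpha}\}$. Both $G$ and $K$ map $L^1$ to $L^\ell$. On $L^\ell$, the operator $\mathcal L_\mu$ is a compact perturbation of the identity. By \eqref{order}, its kernel consists of the harmonics of degrees $0$ and $1$, to which $\phi-\bar\phi$ is orthogonal. Hence
\begin{equation}\label{fred}
\|\phi-\bar\phi\|_\ell+\|V-1-r\bar\phi\|_\ell\leq C\epsilon.
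\end{equation}

Since $r>\max\{p,q\}$, we can fix $L>2$ such that $(1+\mu)\mathcal B_p-\mu\mathcal B_q\leq\frac\mu2\mathcal B_r$ where $w>L$. By \eqref{fred}, $\int_{\{w\leq L\}}(\phi-\bar\phi)^2\leq C\epsilon^\ell=o(\epsilon)$. Taylor's formula then gives
\[
\int_{\{w\leq L\}}\mathcal B_j=\frac{j(j-1)}2\bar\phi^2+o(\epsilon)\qquad(j=p,q,r).
\]
Also, $(w^q-1)\mathbf 1_{\{w\leq L\}}$ tends to zero in $L^{\ell/(\ell-1)}$ and has integral $q\bar\phi+O(\epsilon)$. So \eqref{fred} gives $\int_{\{w\leq L\}}T=rq\bar\phi^2+o(\epsilon)$. Using $r+q=p+\frac{p-1}\mu$, we compute
\[
(1+\mu)p(p-1)-\mu(r+q)(r+q-1)=-\frac{(1+\mu)(p-1)^2}{\mu}.
\]
Adding up the contributions, we arrive at
\[
0=\int\mathcal N\leq-\frac{(1+\mu)(p-1)^2}{2\mu}\bar\phi^2-\frac\mu2\int_{\{w>L\}}\mathcal B_r+o(\epsilon).
\]
But $\epsilon=\frac{r(r-1)}2\bar\phi^2+\int_{\{w>L\}}\mathcal B_r+o(\epsilon)$. Hence $\epsilon=o(\epsilon)$, which is impossible. Therefore $\epsilon=0$ for some $j$, that is, $w_{z_j}\equiv1$.
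\end{proof}

By Lemma \ref{rigid}, $u$ is a bubble. This completes the proof of (ii).

\begin{rem}\label{remM}
If $\beta=\alpha$, equation \eqref{norm} reads $Pu=2u^p-Vu^{p-1}$ with $V=I_\alpha u^p$. If in addition $u\in L^{p+1}(\R^n)$, the symmetry of $I_\alpha$ gives $\int u^{p+1}=\int V\,Pu$, that is, $\int u^{p-1}(u-V)^2=0$. Then $Pu=u^p$, and $u$ is a bubble by (i).
\end{rem}

\subsection{Nonradial solutions in the case of small $c_1<0$}
Let $\beta\in(0,n)$ be arbitrary. We work in the frame $\zeta=(0,1)$, with $\xi_1=2x_1/(1+|x|^2)$. Let $X$ be the space of continuous functions on $\Sn$ that depend only on $\xi_1^2$. The map
\[
\mathcal F(\mu,w)=w-G\big[(1+\mu)w^p-\mu(Kw^r)w^q\big]
\]
is smooth near $\R\times\{1\}\subset\R\times X$, with $\mathcal F(\mu,1)=0$ and $D_w\mathcal F(\mu,1)=\mathcal L_\mu$.

Let $k\geq2$ be even. By \eqref{order}, the kernel of $\mathcal L_{\mu_k}$ in $X$ is spanned by the zonal harmonic $Y_k$. Its range is $\{g\in X:\int gY_k=0\}$, and $\partial_\mu\mathcal L_\mu Y_k$ is a nonzero multiple of $Y_k$. These are the hypotheses of the Crandall-Rabinowitz theorem \cite[Theorem 1.7]{CR}. It provides zeros of $\mathcal F$ with
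\[
w=1+\epsilon Y_k+o(\epsilon),\qquad\mu=\mu_k+o(1)\qquad\text{as }\epsilon\to0.
\]
Fix one with $w$ positive and nonconstant and $\mu>\mu_k/2$. Since $G$ gains $\alpha$ derivatives, $w$ is smooth.

Define $R$ and $c_1$ by
\[
c_2=A(1+\mu)R^{-\alpha},\qquad c_1B_\beta=-A\mu R^{-\alpha-\beta}.
\]
Then $u=(R\rho_\zeta)^aw$ solves \eqref{PDEG}. As $k\to\infty$, we have $R\to\infty$, and so $|c_1|B_\beta\leq c_2R^{-\beta}\to0$.

Finally, $u$ is even and tends to zero at infinity, so its only possible center of radial symmetry is the origin. On the sphere $|x|=1$, we have $\rho_\zeta=1$ and $\xi_1=x_1$, so $u$ is not constant there. This proves (iii), and with it Theorems \ref{Thm0} and \ref{Thm1}.\qed

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{Bu} C. Bucur, \emph{Some observations on the Green function for the ball in the fractional Laplace framework}, Commun. Pure Appl. Anal. \textbf{15} (2016), 657--699.

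\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{CG} S.-Y. A. Chang and M. d. M. Gonz\'alez, \emph{Fractional Laplacian in conformal geometry}, Adv. Math. \textbf{226} (2011), 1410--1432.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

\bibitem{CLZ} W. Chen, Y. Li and R. Zhang, \emph{A direct method of moving spheres on fractional order equations}, J. Funct. Anal. \textbf{272} (2017), 4131--4157.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

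\bibitem{DFQ} W. Dai, Y. Fang and G. Qin, \emph{Classification of positive solutions to fractional order Hartree equations via a direct method of moving planes}, J. Differential Equations \textbf{265} (2018), 2044--2063.

\bibitem{DL} W. Dai and Z. Liu, \emph{Classification of nonnegative solutions to static Schr\"odinger-Hartree and Schr\"odinger-Maxwell equations with combined nonlinearities}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No. 156; arXiv:1811.07191.

\bibitem{DLQ} W. Dai, Z. Liu and G. Qin, \emph{Classification of nonnegative solutions to static Schr\"odinger-Hartree-Maxwell type equations}, SIAM J. Math. Anal. \textbf{53} (2021), 1379--1410.

\bibitem{Kr} P. Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. \textbf{36} (1992), 315--330.

\bibitem{LW} M. Li and J. Wei, \emph{Higher order Bol's inequality and its applications}, arXiv:2308.11388.

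\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. \textbf{6} (2004), 153--180.

\bibitem{LZ} Y. Y. Li and L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. \textbf{90} (2003), 27--87.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{Liu} S. Liu, \emph{Regularity, symmetry, and uniqueness of some integral type quasilinear equations}, Nonlinear Anal. \textbf{71} (2009), 1796--1806.

\bibitem{MR} M. Musso and G. M. Rago, \emph{Bubble towers for a critical equation with competing local and nonlocal terms}, arXiv:2612.34937.

\end{thebibliography}

\end{document}
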